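# Wang's conjecture on bipartite tree packing for linearly many copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *$k$-packing* of a tree $T$ in a graph $G$ is a family of $k$ pairwise edge-disjoint copies of $T$ in $G$. In 2009, Wang conjectured that for every $k\ge 2$, every tree of order $n$ has a $k$-packing in some complete bipartite graph of order $n+k-1$. This was known for $k\le 4$. We prove the conjecture whenever $n\ge Ck$, where $C$ is an absolute constant. In particular, for each $k$ it holds for all but finitely many trees. The order $n+k-1$ is best possible. The proof places the copies by cyclic shifts and then uses vertices of small degree to close the gaps.

## 1. Introduction

Packing many copies of one tree into a small host is a classical problem. Ringel conjectured in 1963 that every tree with $m$ edges decomposes $K_{2m+1}$. Montgomery, Pokrovskiy and Sudakov [12] and Keevash and Staden [8] proved this for large $m$.

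We consider bipartite hosts. Call a tree of order $n$ *$k$-good* if it has a $k$-packing in $K_{p,q}$ for some $p,q$ with $p+q\le n+k-1$. The case $k=2$ of the following result goes back to Fouquet and Wojda [4]. The case $k=3$ is due to Wang [16], and the case $k=4$ to Pu, Tang and Gao [14].

**Theorem 1.1** ([4, 14, 16]). *For $k\in\{2,3,4\}$, every tree is $k$-good.*

Wang proposed that the same holds for any number of copies.

**Conjecture 1.2** ([16]). *For every $k\ge2$, every tree is $k$-good.*

The star shows that $n+k-1$ cannot be lowered when $k\le n-1$. Indeed, suppose $p\le q$ and $p+q\le n+k-2$. Then $p<n-1$, so a copy of $K_{1,n-1}$ must be centered in the part of size $p$. This forces $q\ge n-1$ and $p\le k-1$. Since $q<2(n-1)$, no vertex is the center of two copies.

For $k=n-1$, counting edges forces $p=q=k$. This case is therefore the conjecture of Graham and Häggkvist [5] that every tree with $m$ edges decomposes $K_{m,m}$; see [10] for partial results and [2] for a claimed proof.

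For general $k$, Peng and Wang [13] proved a weaker version of Conjecture 1.2 with a larger host. Fernandes, Naia, Santos and Stein [3] packed $N^{1/2-\gamma}$ trees into $K_{N,N}$ when every color class has at most $(1-\gamma)N$ vertices. In complete graphs, Janzer and Montgomery [7] packed linearly many of the largest trees in the tree packing conjecture. To our knowledge, Conjecture 1.2 had not been proved for all large trees for any fixed $k\ge5$. We prove it for every $k$ up to a constant fraction of $n$.

**Theorem 1.3.** *Let $C=10^{19}$. If $n\ge Ck$, then every tree of order $n$ is $k$-good.*

We have made no effort to reduce $C$. At the other extreme, a standard greedy argument, of the kind used by Bollobás [1] and Yuster [17], gives the following.

**Proposition 1.4.** *If $k\ge 5n$, then every tree of order $n$ is $k$-good.*

We do not settle the remaining range $n/C<k<5n$, which contains the Graham–Häggkvist case.

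Theorem 1.3 fails if one cycle is allowed. Attach $\ell$ leaves to each of three alternate vertices of $C_6$, and put $b=3\ell+3$. The resulting graph has $b+3$ vertices and $b+3$ edges. Fix $k\ge5$, let $\ell$ be large, and suppose there is a $k$-packing in $K_{p,q}$ with $p\le q$ and $p+q=b+k+2$. Then $q\ge b$, so $p\le k+2$. Counting edges gives $p\ge k$, so $q\le b+2$. Hence each vertex in the smaller part receives at most two vertices of degree $\ell+2$. This gives $3k\le2(k+2)$, a contradiction.

Generating copies by cyclic shifts goes back to Rosa [15], and Lladó and López [10] studied it for bipartite hosts. Lladó, López and Moragas [11] completed such labelings by adding new leaves to a tree. We may only use leaves that the tree already has. We do so by an exchange argument related to a theorem of M. Hall [6].

Section 2 introduces the notation and states a slightly stronger form of Theorem 1.3. Section 3 contains three lemmas on cyclic shifts, which we apply in Section 4 to trees with many inner vertices. Sections 5 and 6 develop the tools for the remaining trees, and Section 7 completes the proof.

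## 2. The setup

Let $T$ be a tree of order $n$ with color classes $A$ and $B$, of sizes $a$ and $b$. A vertex is *inner* if it is not a leaf. We root $T$ at a vertex of $A$, so that every vertex of $B$ has a parent. A list of vertices is *tidy* if vertices with the same parent are consecutive in it. An *arc* in a cyclic group $\mathbb Z_h$ is a set of consecutive residues.

For $X\subseteq A$ and $y\in B$, put $N_X(y)=N(y)\cap X$ and $d_X(y)=|N_X(y)|$. Write $z^+=\max\{z,0\}$. If $X\neq\emptyset$, then $X\cup N(X)$ spans a forest. Hence, for every $S\subseteq B$,

$$\sum_{y\in B}(d_X(y)-1)^+\le |X|-1\qquad\text{and}\qquad \sum_{y\in S}d_X(y)\le |X|+|S|. \tag{1}$$

**Rows and columns.** We always begin by choosing a set of *rows* and, for each copy $i$, an injection $f_i$ from $A$ to the rows. A *token* is a pair $(i,y)$ with $y\in B$, and its *footprint* is $f_i(N(y))$. A *column* is a set of tokens that belong to distinct copies and have pairwise disjoint footprints.

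If there are $p$ rows and the tokens of $k$ copies are partitioned into $q$ columns, then $T$ has a $k$-packing in $K_{p,q}$. To see this, send $y$ in copy $i$ to the column containing $(i,y)$.

**Blocks.** Consider $h$ copies, numbered $0,\dots,h-1$. If $\{(i,y):0\le i<h\}$ is a column, we call it the *simple column* of $y$. For distinct $y,y'\in B$, define a subset of $\mathbb Z_h$ by

$$\Phi(y,y')=\{0\}\cup\{\,i'-i \bmod h:\ \text{the footprints of $(i,y)$ and $(i',y')$ meet}\,\}.$$

A *block* is a set $S\subseteq B$ with a labeling $\lambda:S\to\mathbb Z_h$ such that $\lambda(y)-\lambda(y')\notin\Phi(y,y')$ for all distinct $y,y'\in S$. A block partitions the tokens of its vertices into the $h$ columns

$$\{(i,y):y\in S,\ i+\lambda(y)\equiv c\},\qquad c\in\mathbb Z_h.$$

The $h-|S|$ unused labels are the *gaps* of the block. Suppose we have disjoint blocks with $g$ gaps in total, and every vertex of $B$ outside them has a simple column. Then

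$$\text{the tokens of the $h$ copies are partitioned into $b+g$ columns.}\tag{2}$$

A set $H\subseteq A$ is *cyclic* if it has its own $h$ rows, identified with $\mathbb Z_h$, and $f_i(x)=\psi(x)+i$ for some injection $\psi:H\to\mathbb Z_h$. The *$H$-differences* of a labeled set $S$ are the residues $\lambda(y)-\psi(x)$ with $y\in S$ and $x\in N_H(y)$. In column $c$, the edge $xy$ uses the row $c-(\lambda(y)-\psi(x))$. So there is no collision on the rows of $H$ exactly when the $H$-differences are distinct.

Besides the marriage theorem, we need one external result.

**Theorem 2.1** (Kneser [9]). *Let $X,Q\subseteq\mathbb Z_h$ be nonempty, and let $\Gamma=\{z:z+X+Q=X+Q\}$. Then $|X+Q|\ge|X+\Gamma|+|Q+\Gamma|-|\Gamma|$.*

If $X+Q\ne\mathbb Z_h$ and $Q$ contains two consecutive residues, then $Q$ meets at least two cosets of $\Gamma$. In this case Theorem 2.1 gives

$$|X+Q|\ge |X|+|Q|/2. \tag{3}$$

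We will prove the following, which contains Theorem 1.3.

**Theorem 2.2.** *A tree of order $n$ is $k$-good if it has at least $10^5k$ inner vertices or if $n\ge10^{19}k$.*

## 3. Shifts and Blocks

**Lemma 3.1.** *Let $U\subseteq A$ with $u=|U|\ge h\ge1$, and let $\sigma=\lfloor u/h\rfloor$. There is a bijection $\varphi:U\to\mathbb Z_u$ such that*

*(a) for every $y\in B$, the set $\varphi(N_U(y))$ is a union of at most three disjoint arcs;*

*(b) for all but at most $5h$ vertices $y\in B$, the sets $\varphi(N_U(y))+i\sigma$, $0\le i<h$, are pairwise disjoint.*

**Proof:** Split $U$ into $U'$ and $U''$ according to depth modulo 4, with $u'=|U'|\ge u/2$. List both sets tidily. Give $U''$ the values $u',\dots,u-1$ in order. Give the $j$th vertex of $U'$ the value $(j+\theta)\bmod u'$, where $\theta$ is uniform in $\{0,\dots,u'-1\}$. The children in $U$ of each $y$ then form one arc, except that for at most one $y$ they form two. This proves (a).

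If $y$ violates (b), then $\varphi(x)-\varphi(x')=j\sigma$ for some $x,x'\in N_U(y)$ and $0<|j|<h$. Every such $j\sigma$ is at cyclic distance at least $\sigma$ from $0$.

If $x$ and $x'$ are both children of $y$, then either $y$ has more than $\sigma$ children in $U$, or its children form two arcs. Since $(\sigma+1)h>u$, this accounts for at most $h$ vertices $y$.

Otherwise one of $x,x'$ is a grandchild of the other. There are at most $u$ such pairs, and each has exactly one vertex in $U'$. So each pair causes a violation with probability at most $2h/u'\le4h/u$. For some $\theta$, at most $4h$ pairs do. $\square$

We call the vertices violating (b) *exceptional*. Leaves are never exceptional. We will often use the inequality $u/\sigma\le 2h$.

**Lemma 3.2.** *Let $X,X'\subseteq\mathbb Z_u$ each be covered by at most three arcs, of total lengths $d$ and $d'$ respectively.*

*(a) We have $|X-X'|\le3(d+d')$.*

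*(b) Let $1\le h\le u$, $\sigma=\lfloor u/h\rfloor$, $K\ge1$ and $z\in\mathbb Z_u$. At most $6(d+d')K/\sigma+27$ pairs of integers $(j,\gamma)$ with $|j|<h$ and $0\le\gamma<K$ satisfy $j\sigma+\lfloor\gamma\sigma/K\rfloor\in z+X-X'$ modulo $u$.*

**Proof:** The set $X-X'$ is covered by at most nine arcs of total length at most $3(d+d')$. This gives (a).

For (b), put $m=jK+\gamma$. Then $j\sigma+\lfloor\gamma\sigma/K\rfloor=\lfloor m\sigma/K\rfloor$, and this integer lies in $[-u,u)$. The integers in $[-u,u)$ that reduce into an arc of length $L$ form at most three intervals, of total length $2L$. An interval of length $L'$ contains $\lfloor m\sigma/K\rfloor$ for at most $L'K/\sigma+1$ values of $m$. So the arc contributes at most $2LK/\sigma+3$ pairs. Summing over the nine arcs proves (b). $\square$

**Lemma 3.3.** *Consider $h$ copies with their rows chosen, and let $1\le t\le h$. Let the vertices of $S\subseteq B$ have weights $w(y)\ge1$ with sum $W$. Suppose that*

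$$|\Phi(y,y')|\le15\,(w(y)+w(y'))\quad\text{for all distinct }y,y'\in S. \tag{4}$$

*Then $S$ can be partitioned into at most $60W/t+1$ blocks, each of which is a single vertex or has weight at most $t/30$.*

**Proof:** Start with singletons, and merge two parts of weight at most $t/60$ for as long as possible. At the end, at most one part has weight at most $t/60$, which bounds the number of parts.

Label each part in order of nonincreasing weight. When we reach $y$, an earlier vertex $y'$ excludes at most $30w(y')$ labels. In total, fewer than $t\le h$ labels are excluded. $\square$

Each of these blocks has at most $\max\{1,t/30\}\le\lceil t/8\rceil$ vertices.

## 4. Trees with Many Inner Vertices

**Lemma 4.1.** *If $T$ has at least $10^5k$ inner vertices, then one color class contains $3000k$ vertices of degree at most 2 with pairwise disjoint neighborhoods.*

**Proof:** Call a vertex adjacent to a leaf a *support*. If there are at least $6000k$ supports, then $3000k$ of them lie in one class, and we take one leaf at each.

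Otherwise, let $T^\circ$ be the tree induced by the inner vertices. Its leaves are supports, so it has fewer than $6000k$ vertices of degree at least 3. Let $X$ consist of these vertices and the supports. Then $|X|<12000k$.

The graph $T^\circ-X$ consists of fewer than $|X|$ paths, and all its vertices have degree 2 in $T$. At least $10^5k-3|X|\ge64000k$ of its vertices are not ends of these paths. Half of them lie in one class, and each shares a neighbor with at most two other vertices. A greedy choice finishes the proof. $\square$

**Lemma 4.2.** *If $B$ contains a set $Z$ of $3000k$ vertices of degree at most 2 with pairwise disjoint neighborhoods, then $T$ is $k$-good.*

**Proof:** Choose a vertex $v$ such that every component of $T-v$ contains at most half of $Z$. The components can be divided into two forests $F_1$ and $F_2$, each containing at least a quarter of $Z$. Indeed, either one component contains a quarter of $Z$ and serves as $F_1$, or we add components to $F_1$ until it first does.

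Let $A_j=A\cap V(F_j)$, and let $Z_j$ consist of the vertices of $Z$ in $F_j$ that are not adjacent to $v$. At most one vertex of $Z$ is adjacent to $v$, so $|A_j|\ge|Z_j|\ge730k$.

Apply Lemma 3.1 to $A_j$ with $h=k$, obtaining $\varphi_j$ and $\sigma_j$. Give $A_j$ its own rows $\mathbb Z_{|A_j|}$, and put $f_i(x)=\varphi_j(x)+i\sigma_j$ for $x\in A_j$. If $v\in A$, add $k$ more rows and place the $k$ copies of $v$ on them, one on each. If $v\in B$, make each token of $v$ a column by itself. In both cases $v$ accounts for $k$ host vertices. So it suffices to partition the tokens of $B-v$ into $|B-v|$ columns.

Let $S_j$ be the set of exceptional vertices for $\varphi_j$ in $F_j$. Then $|S_j|\le5k$, and every vertex of $B-v$ outside $S_1\cup S_2$ has a simple column. Give $y\in S_j$ the weight $1+d_{A_j}(y)/\sigma_j$. Lemma 3.2(b) with $K=1$ gives (4). By (1), the total weight of $S_j$ is at most $2|S_j|+2k\le12k$. Lemma 3.3 with $t=k$ therefore places the tokens of $S_j$ in at most $721k$ columns.

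Assign to each of these columns a different vertex $z\in Z_{3-j}\setminus S_{3-j}$. For every copy $i$ not represented in the column, add the token $(i,z)$. The result is still a column, since $z$ has a simple column and its footprints lie in the rows of $A_{3-j}$. Every copy is now represented in it.

Choose $4k$ further vertices of $Z_1\setminus S_1$. Call a token *left over* if it belongs to one of these vertices, or if it belongs to an assigned vertex and has not been placed. Each copy has exactly $M=|S_1|+|S_2|+4k$ leftover tokens. We distribute them among $M$ new columns, one copy at a time.

In each copy, the leftover tokens have disjoint footprints of size at most 2. Hence a token of the current copy conflicts with at most $2(k-1)$ of the partial columns. Likewise, a partial column conflicts with at most $2(k-1)$ tokens of the current copy. Since $M\ge4k$, the bipartite graph of compatible pairs has minimum degree at least $M/2$. By the marriage theorem it has a perfect matching.

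Finally, give all remaining vertices of $B-v$ their simple columns. Every column formed from $B-v$ contains one token of each copy, so there are exactly $|B-v|$ of them. $\square$

## 5. Closing Gaps with Leaves

Fix $D=2\cdot10^{11}$.

**Lemma 5.1.** *Let $1\le t\le h\le100t$, let $H\subseteq A$, and let $\psi:H\to\mathbb Z_h$ be injective. Let $P\subseteq H$ be a set of $t$ vertices such that $\psi(P)$ is an arc, with $P=H$ if $t=1$. Suppose each vertex of $P$ has $D/2$ designated leaf neighbors.*

*Let $S_1,\dots,S_s$, with $s\le2\cdot10^5$, be disjoint sets of inner vertices of $B$, each of size at most $\lceil t/8\rceil$. Suppose each $S_j$ is labeled injectively by $\mathbb Z_h$ and has distinct $H$-differences.*

*Then we can add labeled designated leaves to these sets, using each leaf at most once, so that both properties are preserved and the number of labels left unused by the $j$th set is at most*

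$$\sum_{y\in S_j}(d_H(y)-1)^+.$$

**Proof:** Suppose $t=1$, say $H=\{x\}$. Give every unused label to a leaf at $x$. Distinct labels give distinct differences, and at most $sh\le D/2$ leaves are needed. So assume $t\ge2$.

We treat the sets in turn. For the current set $S_j$, call its labels and its $H$-differences *fixed*. We grow a matching between non-fixed differences $d$ and non-fixed labels $\ell$, using only pairs with $\ell-d=\psi(x)$ for some $x\in P$. In the end, such a pair will be realized by a leaf at $x$ with label $\ell$.

Whenever a pair enters a matching, we charge 1 to the corresponding vertex $x$. Charges are never refunded. A vertex of $P$ is *available* if its total charge is at most $D/4$.

**Claim 5.2.** *Suppose at least $3t/4$ vertices of $P$ are available, and some non-fixed difference $d_0$ and some non-fixed label are unmatched. Then there is an augmenting path with at most 400 new pairs, all corresponding to available vertices.*

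**Proof of Claim:** Let $Q$ be the image under $\psi$ of the available vertices. It contains at least $3t/4$ elements of an arc of length $t\ge2$, so it contains two consecutive residues.

Put $X_0=\{d_0\}$. Given $X_m$, stop if $X_m+Q$ contains an unmatched non-fixed label. Otherwise $X_m+Q\neq\mathbb Z_h$, and all its non-fixed elements are matched. Let $X_{m+1}$ consist of their partners together with $d_0$. By (3),

$$|X_{m+1}|\ge1+|X_m|+\frac{3t}8-\Big\lceil\frac t8\Big\rceil>|X_m|+\frac t4 .$$

Since $h\le100t$, we stop at some $m<400$. Every element of $X_m$ is reached from $d_0$ by an alternating walk with at most $m$ new pairs. A shortest such walk to an unmatched non-fixed label is the required path. $\square$

Over all $s$ sets there are at most $sh$ augmentations, so the total charge is at most $400sh\le8\cdot10^9t$. Fewer than $t/4$ vertices ever become unavailable, and thus Claim 5.2 applies throughout. No charge exceeds $D/4+400\le D/2$, so there are enough designated leaves.

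We stop working on $S_j$ when all labels or all differences are used. In the first case the bound is immediate. In the second case we have added $h-\sum_{y\in S_j}d_H(y)$ leaves, so exactly $\sum_{y\in S_j}(d_H(y)-1)$ labels are unused. $\square$

The added leaves have neighbors only in $H$. Hence, if $H$ is cyclic and $S_j$ is a block, then the enlarged set is also a block.

## 6. Teams of Copies

In this section $n\ge10^{19}k$, and $T$ has fewer than $10^5k$ inner vertices. Name the classes so that $B$ contains at least half of the leaves. Then $B$ contains at least $n/3$ leaves.

A vertex of $A$ is *rich* if it is adjacent to at least $D$ leaves. Let $r$ be the number of rich vertices. The neighbor of a leaf is inner, so

$$\text{fewer than $10^5Dk$ leaves of $B$ are adjacent to vertices that are not rich.}\tag{5}$$

In particular, $r\ge1$.

A *scheme* consists of sets $P\subseteq H\subseteq A$ and integers $h,h_0,\dots,h_{K-1}$ with the following properties.

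- The set $P$ consists of $t\ge1$ rich vertices, and $P=H$ if $t=1$.
- We have $h_0+\dots+h_{K-1}=k$, and $|H|\le h_\gamma\le h\le100t$ for every $\gamma$.
- The set $U=A\setminus H$ is empty or has size $u\ge h$.

Given a scheme, split the $k$ copies into *teams* of sizes $h_0,\dots,h_{K-1}$. List $P$ tidily, follow it by a tidy list of $H\setminus P$, and let $\psi(x)\in\{0,\dots,|H|-1\}$ be the position of $x$. Team $\gamma$ receives $h_\gamma$ private rows, on which $H$ is cyclic with labeling $\psi$.

If $U\ne\emptyset$, take $\varphi$ and $\sigma$ from Lemma 3.1, and add $u$ *common rows* $\mathbb Z_u$. Copy $i$ of team $\gamma$, where $0\le i<h_\gamma$, places $x\in U$ on the common row

$$\varphi(x)+i\sigma+\lfloor\gamma\sigma/K\rfloor .$$

There are $k+|U|$ rows in all. So $T$ is $k$-good if all tokens can be partitioned into at most

$$q:=b+|H|-1$$

columns.

**Lemma 6.1.** *The tokens of each team can be partitioned into at most $q$ columns, each of which is simple or comes from one of at most $2\cdot10^5$ blocks.*

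**Proof:** Fix a team. Let $S$ consist of the exceptional vertices and the vertices $y$ with $d_H(y)\ge2$. All vertices of $S$ are inner, and $|S|\le6h$ by (1) and Lemma 3.1. Every vertex of $B\setminus S$ has a simple column.

Put $w(y)=1+d_H(y)+d_U(y)/\sigma$, omitting the last term if $U=\emptyset$. Each set $\psi(N_H(y))$ is a union of at most three disjoint arcs. Lemma 3.2, with $K=1$ in part (b), gives

$$|\Phi(y,y')|\le1+3\big(d_H(y)+d_H(y')\big)+6\big(d_U(y)+d_U(y')\big)/\sigma+27,$$

so (4) holds. By (1), the total weight of $S$ is at most $3|S|+3h\le21h\le2100t$.

Lemma 3.3 splits $S$ into fewer than $2\cdot10^5$ blocks, each with at most $\lceil t/8\rceil$ vertices. After we apply Lemma 5.1, these blocks have at most $|H|-1$ gaps in total, by (1). The lemma follows from (2). $\square$

**Lemma 6.2.** *The tree $T$ is $k$-good if it has a scheme satisfying one of the following:*

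*(a) $K=1$;*

*(b) $U=\emptyset$;*

*(c) $H$ is the set of all rich vertices, and $h=2r-1$.*

**Proof:** We color the columns from Lemma 6.1 with $q$ colors so that columns of equal color come from different teams and use disjoint sets of rows. The union of each color class is then a column, which suffices.

In cases (a) and (b), we only need to give distinct colors to the columns within each team. So assume (c), with $U\ne\emptyset$.

First give every column that comes from a block its own color. This uses at most $2\cdot10^5k$ colors.

Next let $Y$ be the set of vertices of $B$ with a neighbor in $U$, and put $w'(y)=1+d_U(y)K/\sigma$. We color the simple columns of vertices in $Y$ greedily with new colors, in order of nonincreasing $d_U(y)$. Consider the simple column of $y$ in team $\gamma$, and fix $y'\in Y$ with $d_U(y')\ge d_U(y)$; possibly $y'=y$. The simple column of $y'$ in team $\gamma'$ shares a common row with it only if

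$$j\sigma+\lfloor\gamma'\sigma/K\rfloor\in\lfloor\gamma\sigma/K\rfloor+\varphi(N_U(y))-\varphi(N_U(y'))\quad\text{for some }|j|<h .$$

By Lemma 3.2(b), and counting also $\gamma'=\gamma$, the columns of $y'$ exclude at most $28+12d_U(y')K/\sigma\le28w'(y')$ colors. So $28\sum_{y\in Y}w'(y)+1$ colors suffice.

We now estimate this sum. By (5), $|Y|\le10^5(D+1)k$. By (1), the inner vertices of $B$ have total degree at most $2a$. Also $u\ge h\ge r$, so $a\le2u$. Since no vertex of $U$ is rich,

$$\sum_{y\in Y}d_U(y)\le2a+Du\le(D+4)u .$$

Moreover, $K\le k/r$ and $\sigma\ge u/(4r)$, so $K/\sigma\le4k/u$. Therefore

$$\sum_{y\in Y}w'(y)\le10^5(D+1)k+4(D+4)k\le3\cdot10^{16}k .$$

So far we have used at most $10^{18}k\le n/3\le q$ colors.

The uncolored columns use only private rows. Each team has at most $q$ columns, so its uncolored columns can take distinct colors that the team has not yet used. $\square$

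## 7. Proof of Theorem 2.2

By Lemmas 4.1 and 4.2, we may assume that $T$ has fewer than $10^5k$ inner vertices and that $n\ge10^{19}k$. We keep the notation of Section 6. Note that if $1\le m\le k$, then $k$ is a sum of integers between $m$ and $2m-1$.

**Case 1:** *$r\le k$ and $a\ge3r-1$.* Let $P=H$ be the set of rich vertices. Take $h=2r-1$ and team sizes between $r$ and $2r-1$. Then $u=a-r\ge h$, and Lemma 6.2(c) applies.

**Case 2:** *$a\le k$ and $a\le3r-2$.* Let $H=A$, and let $P$ be the set of rich vertices. Take $h=2a-1\le6r$ and team sizes between $a$ and $2a-1$. If $r=1$, then $a=1$ and so $P=H$. Thus Lemma 6.2(b) applies.

If neither case holds, then $a>k$ and $r>k/3$. From now on, put $t=\lceil k/100\rceil$.

**Case 3:** *$a\ge1.01k$.* Let $P=H$ consist of $t$ rich vertices, and take a single team with $h=k$. Then $u=a-t\ge k$, and Lemma 6.2(a) applies.

**Case 4:** *$k<a<1.01k$.* Put $\rho=a-k$. Here $k>100$, $2\le t\le k/50$ and $1\le\rho<t$. Call $y\in B$ *large* if $d(y)>k/4$. Since $\sum_{y\in B}(d(y)-1)=a-1<1.01k$, at most four vertices are large.

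If some $y^*\in B$ has at least $2t$ rich children, let $H$ consist of $t$ of them. Otherwise every large vertex has at most $2t$ rich neighbors. As $r-8t\ge t$, we can then let $H$ consist of $t$ rich vertices with no large neighbor.

Put $U=A\setminus H$, so that $|U|=k-(t-\rho)$. We make $H$ and $U$ cyclic on two disjoint sets of $k$ rows, with labelings $\psi$ and $\varphi$. The map $\psi$ gives a tidy list of $H$ the values $0,\dots,t-1$. The map $\varphi$ is chosen below.

There are $2k$ rows, and $2k+(b+\rho-1)=n+k-1$. Every leaf has a simple column. By (2), it is enough to cover the inner vertices of $B$ by disjoint blocks with at most $\rho-1$ gaps in total.

*The block of $y^*$.* Suppose $y^*$ exists. Give it the label $0$, and apply Lemma 5.1 to $\{y^*\}$ with $P=H$ and $h=k$. At most $t-1$ labels remain unused. Choose unused labels $\ell_1,\dots,\ell_e$, taking $e$ as large as possible subject to $e\le t-\rho$. At most $\rho-1$ other labels are unused.

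Take distinct rich children $x_1,\dots,x_e$ of $y^*$ in $U$. Choose their values in turn so that the $2e$ residues

$$\varphi(x_j),\qquad \varphi(x_j)-\ell_j\qquad(1\le j\le e)$$

are distinct. This is possible because $\ell_j\ne0$ and each step excludes fewer than $4t<k$ values. If $y^*$ does not exist, put $e=0$.

List the other $|U|-e$ vertices of $U$ tidily. Give them increasing values from $\{0,\dots,k-1\}$, avoiding the $2e$ residues above. There is enough room, since $e\le k-|U|$.

For each $j$, add a leaf at $x_j$ with label $\ell_j$ to the labeled set containing $y^*$. The new $U$-differences $\ell_j-\varphi(x_j)$ are distinct. They also differ from the $U$-differences $-\varphi(x)$ of $y^*$, because $\varphi(x_j)-\ell_j$ is not a value of $\varphi$. So $y^*$ lies in a block with at most $\rho-1$ gaps.

*The other blocks.* Let $S$ be the set of inner vertices of $B$ other than $y^*$. By (1), $|S|<a$. The values of $\varphi$ on the children in $U$ of a vertex $y\in S$ lie in an arc $J_y$, possibly empty, and these arcs can be taken pairwise disjoint. Put

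$$w(y)=1+d_H(y)+|J_y|\ge d(y).$$

Lemma 3.2(a), applied to both sets of rows, gives (4). By (1), the total weight is at most $2|S|+t+k\le4k$. Lemma 3.3 splits $S$ into at most $24001$ blocks, each a single vertex or of weight at most $t/30$.

Apply Lemma 5.1 to these blocks, again with $P=H$ and $h=k$. The first application used at most $D/2$ leaves at each vertex of $H$, so we can designate $D/2$ others. It remains to close all gaps in these blocks.

**Case 4.1:** *The vertex $y^*$ exists.* Then $d_H(y^*)=t$, so (1) gives $d_H(y)\le1$ for every $y\in S$. By Lemma 5.1, these blocks have no gaps.

**Case 4.2:** *The vertex $y^*$ does not exist.* By (1), there are fewer than $t$ gaps in total. A block with a gap contains a vertex $y$ with $d_H(y)\ge2$, and this vertex is not large. Either $y$ is the only vertex of $S$ in the block, or the vertices of $S$ in the block have total weight at most $t/30$. In both cases the block has at most $k/4$ $U$-differences.

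We close the gaps one at a time. Given a gap $\ell$, choose a rich vertex $x\in U$, not chosen before, such that $\ell-\varphi(x)$ is not yet a $U$-difference of that block. At most $k/4+2t$ vertices are excluded, while $U$ contains more than $k/3-t\ge k/4+2t$ rich vertices. Add a leaf at $x$ to the block, with label $\ell$. After fewer than $t$ steps, no gaps remain.

In both subcases there are at most $\rho-1$ gaps in total, so $T$ is $k$-good. $\square$

**Proof of Proposition 1.4:** Assume $a\le b$. Put $m=n-1$, $N=m+k$, $p=\lfloor N/2\rfloor$ and $q=\lceil N/2\rceil$.

Every subgraph of $K_{p,q}$ with more than $(b-1)p+(a-1)q$ edges contains $T$. Indeed, repeatedly delete vertices of degree less than $b$ from the first part and vertices of degree less than $a$ from the second. What remains is nonempty, and $T$ embeds in it greedily. Moreover, $(b-1)p+(a-1)q\le(m-1)N/2$.

After fewer than $k$ copies have been removed, at least $(N^2-1)/4-(k-1)m$ edges remain. This exceeds $(m-1)N/2$, because $k^2-4km-m^2>0$ for $k\ge5m$. So we can remove $k$ copies one after another. $\square$
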